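\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Norm Bounds for Polynomial Random Matrices\\ via Vertex Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine every even Schatten moment of every graph matrix built from independent Gaussian variables with arbitrary variances, up to constants depending only on the shape. The moment is governed by the rank-one matrices obtained by fixing the labels of a vertex separator. This extends the moment theorem of Lata{\l}a, van Handel and Youssef from matrices with independent entries to graph matrices of all degrees. It rests on a new count of Wick diagrams, which also refines the iterated Khintchine inequality for arbitrary coefficients.

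The same method gives the exact order of the norm, including the power of the logarithm, for graph matrices of the sparse random graph $G(n,p)$ and for all their linear combinations, whenever $p$ avoids finitely many critical windows.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathbf X$ have independent centered Gaussian entries with arbitrary standard deviations $b_{ij}$. Lata{\l}a, van Handel and Youssef~\cite{LvHY} showed that, up to universal constants,
\begin{equation}\label{eq:lvhy}
\big(\E\norm{\mathbf X}_{2t}^{2t}\big)^{1/2t}\asymp
\Big(\sum_i\Big(\sum_j b_{ij}^2\Big)^t+\sum_j\Big(\sum_i b_{ij}^2\Big)^t+t^t\sum_{i,j}b_{ij}^{2t}\Big)^{1/2t}.
\end{equation}
So the Schatten moments are large only when rows, columns or entries force them to be.

The analysis of spectral algorithms and of the sum-of-squares hierarchy calls for matrices whose entries are polynomials in independent variables. A basic example is
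\begin{equation}\label{eq:model}
\bP[\mathbf i,\mathbf j]=\sum_{\psi:\ \psi(U)=\mathbf i,\ \psi(V)=\mathbf j}\ \prod_{e\in E}x^e_{\psi(e)} .
\end{equation}
Here $\psi$ labels the vertices of a small hypergraph with edges $E$ and two distinguished vertex sets $U,V$, called a \emph{shape}. Each $x^e$ is an array of independent variables. The model covers decoupled graph matrices, products of random matrices, Khatri--Rao matrices and random tensor networks. General methods bound its norm up to polylogarithmic factors. We ask for the true order, as in~\eqref{eq:lvhy}.

\paragraph{The trace method.}
Ahn, Medarametla and Potechin~\cite{AMP} showed that the polynomial order of a dense graph matrix is set by a minimum vertex separator between $U$ and $V$. Jones et al.~\cite{JPRTX} found the weighted separator that replaces it for sparse graphs. Finer accounting removes logarithms for the shapes needed in particular applications~\cite{HKPX,KPX}.

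\paragraph{Iterated inequalities.}
A linear matrix inequality can be applied once for each degree, an idea that goes back to Haagerup and Pisier~\cite{HP}. Rajendran and Tulsiani~\cite{RT} iterate an Efron--Stein inequality. Tulsiani and Wu~\cite{TW}, whose paper is our starting point, decouple and then iterate a Rosenthal inequality. Each iteration costs a power of the moment order $t$, whether or not the matrix requires it. Bandeira, Lucca, Nizi\'c-Nikolac and van Handel~\cite{BLNvH} obtain two-sided bounds up to a power of a logarithm, and remove that power when an additional covariance parameter is small.

\paragraph{Two-sided bounds.}
Sharp results in degree one include~\cite{Seg,BvH,LvHY}, and scalar Gaussian polynomials are covered by Lata{\l}a's theorem~\cite{Lat}. The exact growth of graph matrices is the subject of~\cite[Conjecture 31]{Open}. Xu, Fu, Qiao and Tao~\cite{XFQT} recently determined it for every fixed shape in the dense sign model, and also study structured chaoses. We know of no earlier result that is sharp for all shapes under arbitrary variances, or for sparse random graphs.

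\subsection*{Methods and results: a technical overview}

Let the shape have $k$ vertices and $d$ edges. For a separator $S$ and a labeling $\phi$ of $S$, let $\bP^{\phi}$ consist of the terms of~\eqref{eq:model} with $\psi|_S=\phi$. This matrix has rank at most one. Put $\sigma(S,\phi)^2=\E\norm{\bP^\phi}_F^2$, which is an explicit sum of products of variances. Cutting the shape at $S$ leaves a piece attached to $U$, a piece attached to $V$, and some number $a(S)$ of \emph{hanging} pieces. Section~\ref{sec:prelim} gives the definitions.

\begin{theorem}[Arbitrary variances]\label{thm:main}
Let the variables in~\eqref{eq:model} be independent centered Gaussians with arbitrary variances. For an integer $t\ge1$, put
\[
N_t^{2t}=\E\norm{\bP}_{2t}^{2t},\qquad
R_t^{2t}=\sum_{S,\phi}\E\norm{\bP^\phi}_F^{2t},\qquad
\Phi_t^{2t}=\sum_{S,\phi}\big(t^{a(S)/2}\sigma(S,\phi)\big)^{2t},
\]
where the sums run over all separators and all their labelings. Then
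\[
2^{-d}\,\Phi_t\ \le\ R_t\ \le\ 2^{k}N_t\ \le\ 2^{2k+d}\,\Phi_t .
\]
\end{theorem}

For a single edge this is~\eqref{eq:lvhy}. The constants do not depend on the dimensions, the variances or $t$. If each vertex has at most $n$ labels and $t\ge\log n$, the theorem gives the operator norm estimate
\[
\big(\E\norm{\bP}^{2t}\big)^{1/2t}\asymp\max_{S,\phi}\ t^{a(S)/2}\sigma(S,\phi).
\]
The comparison of $N_t$ with $R_t$ extends to Gaussian mixtures (Corollary~\ref{cor:mix}). There is also an upper bound for arbitrary signed coefficients (Theorem~\ref{thm:general}).

\paragraph{Sparse graph matrices.}
Let $\bM_\tau$ be the normalized graph matrix of $G(n,p)$ for a shape $\tau$ with vertex set $W$. Write $e(S)$ for the number of edges inside $S$, and $h(S)$ for the number of components of $\tau-S$ that avoid $U\cup V$. Define
\[
\Xi(\tau)=\max_{S\text{ separator}}\ n^{(|W|-|S|)/2}\,p^{-e(S)/2}\,(\log n)^{h(S)/2}.
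\]
Fix $k$ and $\eps\in(0,1)$. Call $p\in[n^{-2},1/2]$ \emph{regular} if
\begin{equation}\label{eq:regular}
n^ip^j\notin\big(n^{-\eps},\,\log^{7k}n\big)\qquad\text{for all integers }1\le i\le k,\ 0\le j\le k^2 .
\end{equation}
For a suitable $\eps$ and large $n$, this includes every constant $p$, every $p=n^{-\alpha}$ with $\alpha\in(0,2]$ outside a finite set, and every $p$ with $\log^{7k}n\le np\le n^{o(1)}$. Call $\tau$ \emph{abundant} if $n^{|B|}p^{e(B)}\ge n^\eps$ for every nonempty $B\subseteq W$.

\begin{theorem}[Sparse graphs]\label{thm:sparse}
Fix $k,\eps$ and $A\ge1$. Let $n$ be large and let $p$ be regular. Let $\bF=\sum_\tau\lambda_\tau\bM_\tau$ be any real linear combination over non-isomorphic shapes with at most $k$ vertices and common values of $|U|$ and $|V|$. The following hold with constants depending only on $k,\eps,A$.
\begin{enumerate}
\item[(i)] For $\log n\le q\le A\log n$, we have $(\E\norm{\bF}^q)^{1/q}\asymp\max_\tau|\lambda_\tau|\,\Xi(\tau)$.
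\item[(ii)] If all the shapes are abundant, then
\[
\E\norm{\bF}\asymp(\E\norm{\bF}^2)^{1/2}\asymp\max_\tau|\lambda_\tau|\,\Xi(\tau)\,(\log n)^{-h_\tau(\emptyset)/2}.
\]
\end{enumerate}
\end{theorem}

One shape at $p=1/2$ is the case settled in~\cite{XFQT}. Theorem~\ref{thm:typical} deduces the typical norm for shapes that are not abundant. It can be polynomially smaller than $\Xi(\tau)$.

\paragraph{The method.}
The trace of a power is a sum over walks whose $2t$ steps are copies of the shape. In each step some labels appear for the first time, some appear for the last time, and the rest form a separator. This classification is familiar from~\cite{JPRTX,HKPX,KPX}. The difficulty is to count the walks without losing powers of $t$.

We count Wick diagrams twice, once forwards and once backwards in time. A parity argument shows that a label making its last appearance determines the partners of all its edges as soon as one partner is known. So each hanging piece costs a factor $t$ in just one of the two directions, and nothing else costs more than a constant. The geometric mean of the two counts gives $t^{a(S)/2}$ per step.

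\paragraph{What is not proved.}
Theorem~\ref{thm:sparse} leaves open the windows excluded by~\eqref{eq:regular}. The formula does change there: a single edge at $p=1/n$ gains a factor $\sqrt{\log n/\log\log n}$~\cite{KS}. For arbitrary variances we determine Schatten moments. We do not extend the dimension-free formula for the \emph{expected operator norm} that is also proved in~\cite{LvHY}.

\subsection*{Reading off the bound}

For the path $u,w,v$ with $U=(u)$ and $V=(v)$, the matrix $\bP$ is a product of two independent Gaussian matrices with arbitrary variances. Every nonempty vertex set is a separator, and $a(S)=|S|-1$. The three singletons give the rows, the columns and the rank-one summands of the product, with no factor of $t$. The three pairs carry $\sqrt t$, and the triple carries $t$.

Now take the same path with $U=V=(u,v)$, in $G(n,p)$. The separator $\{u,v\}$ leaves $w$ hanging, while $\{u,v,w\}$ contains two edges. Hence $\Xi=\max(\sqrt{n\log n},\,1/p)$. An edge inside the separator costs $\sqrt t$ in the Gaussian model. In the sparse model it costs $p^{-1/2}$ and no logarithm.

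\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Norms.}
We write $\norm{\cdot}$ for the operator norm, $\norm{\cdot}_F$ for the Frobenius norm and $|\cdot|$ for the Euclidean norm. We put $\norm{\bF}_{2t}^{2t}=\tr(\bF\bF^\T)^t$ and $\norm{\bF}_{L_q}=(\E\norm{\bF}^q)^{1/q}$. The matrix units are $\bE_{\mathbf i,\mathbf j}$.

\paragraph{Shapes.}
A shape $\tau=(W,E,U,V)$ consists of a finite set $W$, a list $E$ of subsets of $W$, and ordered subsets $U,V\subseteq W$. Let $\bar E$ be the list $E$ with $U$ and $V$ appended as two further members. We always assume that each vertex lies in a member of $\bar E$. Any other vertex would only multiply a graph matrix by a scalar.

\begin{definition}[Pieces, separators and cuts]
For $S\subseteq W$, join two members of $\bar E$ if they share a vertex outside $S$. The connected components are the \emph{pieces} of $S$. The set $S$ is a \emph{separator} if $U$ and $V$ lie in different pieces. The remaining pieces are then called \emph{hanging}, and $a(S)$ is their number.

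A \emph{cut} is a partition $W=L\sqcup S\sqcup R$ such that $U\cap R=V\cap L=\emptyset$ and no member of $\bar E$ meets both $L$ and $R$.
\end{definition}

The middle set of a cut is a separator, and so is every superset of a separator. For graphs these are the usual vertex separators, and $a(S)=h(S)+e(S)$.

\paragraph{Polynomial random matrices.}
Each vertex $v$ has a finite label set $I_v$. A labeling is an element $\psi\in\prod_vI_v$, and $\psi(e)$ denotes its restriction to $e$. For a real function $c$ on labelings, put
\[
\bF_c=\sum_\psi c(\psi)\prod_{e\in E}g^e_{\psi(e)}\ \bE_{\psi(U),\psi(V)},
\]
where all the $g^e_{\mathbf i}$ are independent standard Gaussians. The matrix of Theorem~\ref{thm:main} is $\bF_c$ with $c(\psi)=\prod_eb^e_{\psi(e)}$, where $b^e_{\mathbf i}\ge0$ are the standard deviations. In this case
\[
\sigma(S,\phi)^2=\sum_{\psi|_S=\phi}c(\psi)^2 .
\]
For any independent entries, grouping the factors of~\eqref{eq:model} by pieces gives
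\begin{equation}\label{eq:rankone}
\bP^\phi=\Big(\prod_{C\text{ hanging}}Y_C(\phi)\Big)\,\boldsymbol\ell_\phi\,\mathbf r_\phi^\T .
\end{equation}
The scalars $Y_C(\phi)$ and the vectors $\boldsymbol\ell_\phi,\mathbf r_\phi$ use disjoint sets of arrays, so they are independent.

\paragraph{Graph matrices.}
Suppose $(W,E)$ is a simple graph and $x_{\{i,j\}}$ are variables indexed by the pairs in $[n]$. The graph matrix is
\[
\bM_\tau=\sum_{\psi:W\to[n]\text{ injective}}\ \prod_{e\in E}x_{\psi(e)}\ \bE_{\psi(U),\psi(V)} .
\]
For $G(n,p)$ we take $x=(\xi-p)/\sqrt{p(1-p)}$, where $\xi$ is the edge indicator. Isomorphisms of shapes preserve the ordered sets $U$ and $V$.

We use the standard vertex partitioning of~\cite{AMP,TW}. Let $\chi:[n]\to W$ be a uniformly random coloring, and let $\bM_{\tau,\chi}$ keep the terms with $\chi(\psi(v))=v$ for all $v$. Then
\begin{equation}\label{eq:color}
\bM_\tau=|W|^{|W|}\,\E_\chi\bM_{\tau,\chi}.
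\end{equation}
Up to zero rows and columns, $\bM_{\tau,\chi}$ has the form~\eqref{eq:model} with $I_v=\chi^{-1}(v)$.

\section{Counting Diagrams}\label{sec:count}

Fix $t\ge1$ and a shape with $k$ vertices and $d$ edges. For coefficient functions $c_0$ and $c$, define
\[
\mathcal T(c_0,c)=\E\tr\big[\bF_{c_0}\bF_c^\T(\bF_c\bF_c^\T)^{t-1}\big].
\]
Number the factors by the \emph{steps} $0,\dots,2t-1$. Matrix multiplication gives two perfect matchings of the steps,
\[
\pi_V=\{\{0,1\},\{2,3\},\dots\},\qquad \pi_U=\{\{1,2\},\dots,\{2t-1,0\}\}.
\]
A \emph{diagram} $\pi$ assigns a perfect matching $\pi_e$ to every $e\in E$. For a vertex $v$, the \emph{$v$-classes} are the components of the union of the matchings $\pi_e$ with $v\in e\in\bar E$. Every class has at least two elements. Wick's formula gives
\begin{equation}\label{eq:wick}
\mathcal T(c_0,c)=\sum_\pi\operatorname{val}(\pi),\qquad
\operatorname{val}(\pi)=\sum c_0(\psi_0)\prod_{j=1}^{2t-1}c(\psi_j),
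\end{equation}
where the inner sum is over the labelings for which $j\mapsto\psi_j(v)$ is constant on every $v$-class, for every $v$.

\paragraph{Opening the cycle.}
Fix a separator $S_0$. Let $L_0$ be the set of vertices outside $S_0$ that lie in the piece of $U$, and let $R_0=W\setminus(S_0\cup L_0)$. We split step $0$ in two. For the members of the piece of $U$, and for the vertices of $L_0$, it takes place at time $2t$. For the other members, and for the vertices of $R_0$, it takes place at time $0$. Every other step $j$ takes place at time $j$.

For $v\in S_0$, call the $v$-class of step $0$ \emph{pinned}. Every unpinned class is now a set of times. The conventions are consistent: if $v\in e$ and $v\notin S_0$, then $v$ and $e$ assign the same time to step $0$.

For $1\le j\le2t-1$, put $v$ in $L_j$ if $j$ is the last time of an unpinned $v$-class, and in $R_j$ if it is the first. Put the remaining vertices in $S_j$. Say that $e\in\bar E$ \emph{closes} at time $j$ if the $\pi_e$-partner of $j$ is earlier, and \emph{opens} otherwise.

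Members that meet $L_j$ close, and members that meet $R_j$ open. The member $U$ closes at even times and $V$ closes at odd times. Hence $(L_j,S_j,R_j)$ is a cut for even $j$, and $(R_j,S_j,L_j)$ is a cut for odd $j$. In each piece of $S_j$, either all members close or all members open.

\begin{lemma}[Diagram count]\label{lem:count}
For every separator $S_0$,
\[
\sum_\pi\prod_{j=0}^{2t-1}t^{-a(S_j)/2}\le2^{2t(k+d)} .
\]
\end{lemma}

\begin{proof}
The \emph{profile} of a diagram records, for $1\le j\le2t-1$, the set $S_j$ and the edges that close at time $j$. It determines $L_j$ and $R_j$. There are at most $2^{2t(k+d)}$ profiles. Fix one. Let $a_j^-$ and $a_j^+$ count the hanging pieces of $S_j$ that close and that open, so that $a_j^-+a_j^+=a(S_j)$. For step $0$ we have $a_0^-=0$.

We reconstruct a diagram with this profile. At each time $j=1,\dots,2t$ we reveal the partners of the members that close at $j$. Write $L_{2t}=L_0$.

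Suppose $v\in L_j$ lies in two members $e,f$, and we know the $\pi_e$-partner $i$ of $j$. We claim that the $\pi_f$-partner of $j$ is determined. Consider all pairs, in the matchings of the members containing $v$, whose two times are less than $j$. These pairs are known. Let $K$ be the component of $i$ in the graph that they form.

The set $K$ lies in the $v$-class of $j$, whose last time is $j$. So, for any member containing $v$, the partner of an element of $K$ either lies in $K$ or equals $j$. For $e$, exactly one element of $K$ has partner $j$. Therefore $|K|$ is odd. It follows that exactly one element of $K$ is not matched inside $K$ by $\pi_f$. That element is known, and it is the $\pi_f$-partner of $j$. This proves the claim.

The members of a closing piece are connected through vertices of $L_j$. One partner therefore determines all the partners in the piece. If the piece contains $U$ or $V$, one partner is known in advance. Otherwise we choose one among the at most $t$ times at which a fixed member of the piece has opened. So at most $t^{\sum_ja_j^-}$ diagrams have this profile.

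Running the same argument from time $2t-1$ down to time $0$, with $R_j$ in place of $L_j$, gives the bound $t^{\sum_ja_j^+}$. The geometric mean of the two bounds is $\prod_jt^{a(S_j)/2}$. Hence each profile contributes at most $1$ to the sum.
\end{proof}

For a cut $(L,S,R)$ and a labeling $\phi$ of $S$, let $c_\phi^{L,R}$ be the matrix with entries $c(\psi)$, where $\psi|_S=\phi$. Its rows are indexed by $\psi|_L$ and its columns by $\psi|_R$. Put
\[
[c]_t=\max_{(L,S,R),\ \phi}\ t^{a(S)/2}\norm{c_\phi^{L,R}} .
\]
The next proof writes a diagram as a product of operators, following Buchholz's approach to the Khintchine inequality~\cite{Buc}.

\begin{lemma}[Trace bound]\label{lem:trace}
Suppose $[c]_t\le1$. Let $\phi_0$ be a labeling of a separator $S_0$, and suppose that
\[
c_0(\psi)=\mathbf 1\{\psi|_{S_0}=\phi_0\}\,\alpha(\psi|_{L_0})\,\beta(\psi|_{R_0}),\qquad |\alpha|\,|\beta|\le t^{-a(S_0)/2}.
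\]
Then $|\mathcal T(c_0,c)|\le2^{2t(k+d)}$.
\end{lemma}

\begin{proof}
Fix a diagram. The pinned classes receive their labels from $\phi_0$. For $0\le j\le2t-1$, consider the unpinned classes whose first time is at most $j$ and whose last time is greater than $j$. Let $\mathcal H_j$ be the Euclidean space indexed by the labelings of these classes. Then $\beta\in\mathcal H_0$ and $\alpha\in\mathcal H_{2t-1}$.

Define $\mathbf A_j:\mathcal H_{j-1}\to\mathcal H_j$ as follows. Its entry between two labelings is zero unless they agree on their common classes. If they agree, then together with $\phi_0$ they determine $\psi_j$, and the entry is $c(\psi_j)$. Expanding the product shows that
\[
\operatorname{val}(\pi)=\langle\alpha,\mathbf A_{2t-1}\cdots\mathbf A_1\beta\rangle .
\]
The matrix $\mathbf A_j$ is block diagonal over the labels of the common classes. Each block maps labelings of $L_j$ to labelings of $R_j$, with the labels of $S_j$ fixed. Up to transposition, it is one of the matrices in the definition of $[c]_t$. Hence $\norm{\mathbf A_j}\le t^{-a(S_j)/2}$. The result follows from~\eqref{eq:wick} and Lemma~\ref{lem:count}.
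\end{proof}

\section{Gaussian Polynomial Random Matrices}

We first treat arbitrary coefficients.

\begin{theorem}[General coefficients]\label{thm:general}
If $\bF_c$ has $D$ rows, then for every integer $t\ge1$,
\[
\big(\E\norm{\bF_c}_{2t}^{2t}\big)^{1/2t}\le2^{k+d}D^{1/2t}\,[c]_t .
\]
\end{theorem}

\begin{proof}
Normalize so that $[c]_t=1$. Take $S_0=U$, for which $L_0=\emptyset$. For each row $\phi_0$, Lemma~\ref{lem:trace} applies to $c_0=c\cdot\mathbf 1\{\psi(U)=\phi_0\}$. Sum over the $D$ rows.
\end{proof}

Every decoupled Gaussian matrix chaos of degree $d$ is an $\bF_c$ in which $U$, $V$ and the edges are disjoint singletons. Then $a(S)=d$ for all $S$, and Theorem~\ref{thm:general} is the iterated Khintchine inequality~\cite{HP,BLNvH}. When indices are shared, the exponent of each flattening drops from $d$ to its own value $a(S)$.

For product coefficients we can remove the dimension as well. The idea is to open the cycle at the separator that contributes most.

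\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The bound $N_t\le2^{k+d}\Phi_t$.} Write $\bP=\bF_c$ with $c\ge0$, and put
\[
\lambda_{S,\phi}=t^{a(S)/2}\sigma(S,\phi),\qquad
\lambda(\psi)=\max_S\lambda_{S,\psi|_S},\qquad
f=c/\lambda,\qquad
c_{S,\phi}=\frac{c\cdot\mathbf 1\{\psi|_S=\phi\}}{\lambda_{S,\phi}},
\]
with $0/0=0$. On the labelings that extend $\phi$ we have $0\le f\le c_{S,\phi}$. The Euclidean norm of $c_{S,\phi}$ is at most $t^{-a(S)/2}$. Since the operator norm is at most the Frobenius norm, $[f]_t\le1$.

No edge meets both sides of a cut, so $c_{S,\phi}$ has the product form required by Lemma~\ref{lem:trace}, with $S_0=S$. Therefore $\mathcal T(c_{S,\phi},f)\le2^{2t(k+d)}$.

Apply the arithmetic-geometric mean inequality to each term of~\eqref{eq:wick}:
\[
\prod_jc(\psi_j)\le\frac1{2t}\sum_i\lambda(\psi_i)^{2t}\prod_jf(\psi_j).
\]
The maps $j\mapsto j+2$ and $j\mapsto1-j$ modulo $2t$ preserve $\pi_U$ and $\pi_V$, and together they act transitively on the steps. So all values of $i$ contribute equally, and $\mathcal T(c,c)\le\mathcal T(\lambda^{2t}f,f)$. Moreover,
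\[
\lambda^{2t}f=\lambda^{2t-1}c\le\sum_{S,\phi}\lambda_{S,\phi}^{2t}\,c_{S,\phi}
\]
pointwise. All terms of~\eqref{eq:wick} are nonnegative, so
\[
N_t^{2t}\le\sum_{S,\phi}\lambda_{S,\phi}^{2t}\,\mathcal T(c_{S,\phi},f)\le2^{2t(k+d)}\Phi_t^{2t}.
\]

\emph{The bound $R_t\le2^kN_t$.} Fix $S$, and keep only the terms of the trace in which $\psi_j|_S$ is the same for all $j$. This gives $N_t^{2t}\ge\sum_\phi\E\norm{\bP^\phi}_{2t}^{2t}$. By~\eqref{eq:rankone}, the Schatten norm of $\bP^\phi$ equals its Frobenius norm. There are at most $2^k$ separators.

\emph{The bound $\Phi_t\le2^dR_t$.} Conditionally on all but one of its arrays, $Y=Y_C(\phi)$ is a centered Gaussian. Jensen's inequality gives
\[
\E Y^{2t}\ge(2t-1)!!\,(\E Y^2)^t\ge(t/4)^t(\E Y^2)^t .
\]
It also gives $\E|\boldsymbol\ell_\phi|^{2t}\ge(\E|\boldsymbol\ell_\phi|^2)^t$, and likewise for $\mathbf r_\phi$. By independence in~\eqref{eq:rankone},
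\[
\E\norm{\bP^\phi}_F^{2t}\ge(t/4)^{a(S)t}\sigma(S,\phi)^{2t}.
\]
Since $a(S)\le d$, this finishes the proof.
\end{proof}

\begin{corollary}[Gaussian mixtures]\label{cor:mix}
Let $x^e_{\mathbf i}=y^e_{\mathbf i}g^e_{\mathbf i}$, where the family $y$ has any joint law and is independent of the Gaussians $g$. Then $2^{-k}R_t\le N_t\le2^{k+2d}R_t$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} conditionally on $y$, raise the inequalities to the power $2t$, and average.
\end{proof}

This covers Laplace and Student entries. It also covers Gaussian weights on a random hypergraph with arbitrary edge probabilities.

\section{Graph Matrices of Sparse Random Graphs}

We now prove Theorem~\ref{thm:sparse}. In this section shapes are simple graphs with at most $k$ vertices, constants depend only on $k,\eps,A$, and $n$ is large. Write
\[
\nu(S)=n^{|S|}p^{e(S)},\qquad w(S)=n^{|W|/2}\nu(S)^{-1/2},\qquad w_*=\max_{S\text{ separator}}w(S).
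\]
Let $\bP_\tau^{(m)}$ be the matrix~\eqref{eq:model} with $m$ labels per vertex and independent normalized $p$-biased entries.

\subsection{Reduction to One Decoupled Shape}

\begin{lemma}\label{lem:reduce}
For $\bF=\sum_\tau\lambda_\tau\bM_\tau$ as in Theorem~\ref{thm:sparse} and every $q\ge1$,
\[
\max_\tau|\lambda_\tau|\,\big\|\bP_\tau^{(\lfloor n/k\rfloor)}\big\|_{L_q}
\lesssim\norm{\bF}_{L_q}\lesssim
\max_\tau|\lambda_\tau|\,\big\|\bP_\tau^{(n)}\big\|_{L_q}.
\]
\end{lemma}

\begin{proof}
Our matrices are multilinear in independent centered variables. Setting some variables to zero is therefore a conditional expectation, and it does not increase the $L_q$ norm. Neither does deleting rows or columns. In particular, shrinking a label set does not increase the norm. The upper bound now follows from~\eqref{eq:color}.

For the lower bound, fix $\tau$ and disjoint blocks $B_v\subseteq[n]$ of size $\lfloor n/k\rfloor$, one for each $v\in W$. Independently keep each label of $B_v$ with probability $\rho_v$, and each pair between distinct blocks $B_u,B_v$ with probability $\rho_{uv}$. Discard all other labels and pairs. Set to zero the variables of discarded pairs, and all variables, rows and columns that involve a discarded label. Then average over these choices.

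Each term of $\bF$ is multiplied by the probability that all its labels and pairs are kept. The result is a polynomial in $\rho$ of bounded degree, whose $L_q$ norm is at most $\norm{\bF}_{L_q}$ whenever all the parameters lie in $[0,1]$. By polynomial interpolation, each of its coefficients has norm $O(\norm{\bF}_{L_q})$.

Take the coefficient of $\prod_{v\in W}\rho_v\prod_{e\in E}\rho_e$, and restrict it to the rows $\prod_{u\in U}B_u$ and the columns $\prod_{v\in V}B_v$. A term of a shape $\tau'$ survives exactly when the blocks of its labels define an isomorphism from $\tau'$ to $\tau$. What remains is $|\mathrm{Aut}(\tau)|\,\lambda_\tau\bP_\tau^{(\lfloor n/k\rfloor)}$.
\end{proof}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:upper}
If $p$ is regular and $1\le t\le A\log n$, then $\E\|\bP_\tau^{(n)}\|_{2t}^{2t}\le n^k(C\,\Xi(\tau))^{2t}$.
\end{lemma}

\begin{proof}
Expand the trace over walks $\psi_1,\dots,\psi_{2t}$. Consecutive steps agree alternately on $V$ and on $U$, and $\psi_{2t}(U)=\psi_1(U)$. We regard the label sets of different vertices as disjoint. The \emph{pattern} of a walk records which labels are equal, and its \emph{graph} $\Gamma$ is the union of the $2t$ labeled copies of $\tau$.

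A walk contributes zero unless every edge of $\Gamma$ is used at least twice, so we consider only such walks. Since $|x|\le p^{-1/2}$, an edge used $r\ge2$ times contributes at most $p^{1-r/2}$ in absolute value.

\emph{Weights.} Call the labels of $\psi_1(U)$ \emph{permanent}. Every other label occurs in at least two steps. Put $v$ in $L_j$ if $\psi_j(v)$ is a non-permanent label making its last appearance, and in $R_j$ if it is one making its first appearance. Put the other vertices in $S_j$. An edge between $L_j$ and $R_j$ would be used only once. So these three sets form a cut, with the sides exchanged for even $j$.

Let $F_j$ consist of the edges of step $j$ whose use is neither their first nor their last. These edges lie inside $S_j$. As in~\cite{JPRTX,KPX}, charge $\sqrt n$ to the first and to the last appearance of each non-permanent label. The total contribution of a pattern is then at most
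\begin{equation}\label{eq:weight}
n^k\prod_jw_j,\qquad\text{where } w_j=n^{(|W|-|S_j|)/2}p^{-|F_j|/2}\le w(S_j)\le w_* .
\end{equation}

The \emph{profile} records the sets $L_j,S_j,R_j$, and whether each use of an edge is its first, its last or neither. There are at most $C^t$ profiles. Fix one. Call step $j$ \emph{good} if $w_j\ge w_*\log^{-3k}n$, and \emph{bad} otherwise. Define $\Delta\ge0$ by
\[
n^{-\Delta}=\prod_{j\text{ bad}}(w_j/w_*).
\]

\begin{claim}\label{claim:good}
Given the profile and the pattern of the earlier steps, a good step $j$ can be completed in at most $C(1+\Delta)^k(2t)^{h_j^-}$ ways. Here $h_j^-$ is the number of components of $\tau[L_j]$ that avoid $U\cup V$.
\end{claim}

We prove the claim below. A bad step can be completed in at most $(2t)^k$ ways. The same bounds hold backwards in time, with the corresponding number $h_j^+$ for $R_j$, and $h_j^-+h_j^+=h(S_j)$. Taking the geometric mean of the two counts, the number of patterns with our profile is at most
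\[
\big(C(1+\Delta)^k\big)^{2t}\prod_{j\text{ good}}(2t)^{h(S_j)/2}\prod_{j\text{ bad}}(2t)^k .
\]
For a good step, $w_j(2t)^{h(S_j)/2}\le C\,\Xi(\tau)$. For a bad step, $(w_j/w_*)^{1/2}(2t)^k\le1$, and so $w_j(2t)^k\le\Xi(\tau)(w_j/w_*)^{1/2}$. By~\eqref{eq:weight}, the profile contributes at most
\[
n^k(C\,\Xi(\tau))^{2t}(1+\Delta)^{2kt}n^{-\Delta/2}.
\]
Finally $n^{-\Delta/2}\le e^{-\Delta t/(2A)}$, so the product of the last two factors is at most $C^t$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:good}]
By symmetry, suppose that step $j$ inherits the labels of $U$. Write $L,S,R$ for its cut. The labels of $R$ are new, so they require no choice.

Call an edge of $\Gamma$ \emph{open} if it has been used before step $j$ and its last use is at step $j$ or later. The open edges are known. For $v\in L$, the open edges at $\psi_j(v)$ are exactly the edges of step $j$ at that label. Hence the label of $v$ determines the labels of all its neighbors. A component of $\tau[L]$ that meets $U$ needs no choice, and any other component needs one choice among at most $2t$ labels.

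We now know the labels of $L$ and of the set $S^-$ that consists of $U\cap S$ and the neighbors of $L$ in $S$. This set is a separator. It remains to label $S\setminus S^-$.

If $S^-\subseteq B\subsetneq S$, then $B$ is a separator. Since the step is good, $\nu(S)/\nu(B)\le\log^{6k}n$. Regularity improves this to
\begin{equation}\label{eq:rigid}
\nu(S)/\nu(B)\le n^{-\eps}.
\end{equation}
If $p>n^{-1/k^2}$, then~\eqref{eq:rigid} is impossible. So $S=S^-$, and we are done.

Assume now that $p\le n^{-1/k^2}$. For any good step $i$, the ratio $w_*^2/w_i^2$ lies in $[1,\log^{6k}n]$. It has the form $n^ap^b$ with integers $|a|\le k$ and $|b|\le k^2$. If $a\ne0$, then $a$ and $b$ must have the same sign, and the ratio or its reciprocal violates~\eqref{eq:regular}. So $a=0$, and then $b=0$ as well. Thus $w_i=w_*$ for every good step, and $\prod_i(w_i/w_*)=n^{-\Delta}$, where the product is over all steps. It also follows that $F_j$ contains every edge inside $S$. So the copy of $\tau[S]$ that we must choose lies in the graph of the earlier steps.

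We next show that every subgraph $H$ of a graph $\Gamma$ with our profile satisfies
\begin{equation}\label{eq:nodense}
n^{|V(H)|}p^{|E(H)|}\ge n^{-\Delta}.
\end{equation}
In every step $i$, add to $S_i$ the vertices whose labels lie in $H$, and add to $F_i$ the edges whose images lie in $H$. The new weights are still at most $w_*$. Their product is at least $n^{-|V(H)|}p^{-|E(H)|}\prod_iw_i$. This proves~\eqref{eq:nodense}.

We finish with the usual sunflower argument for rigid extensions (compare~\cite{Spe}). By the Erd\H os--Rado lemma~\cite{ER}, more than $k!\,r^k$ distinct sets of a common size at most $k$ include $r$ sets whose pairwise intersections all coincide. Apply this, with $r\ge2$, to the copies of $\tau[S]$ that extend the known labels of $S^-$. The common intersection is the image of some $B$ with $S^-\subseteq B\subsetneq S$. By~\eqref{eq:rigid}, the union $H$ of the $r$ copies satisfies
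\[
n^{|V(H)|}p^{|E(H)|}=\nu(B)\big(\nu(S)/\nu(B)\big)^r\le n^{k-\eps r}.
\]
By~\eqref{eq:nodense}, $r\le(k+\Delta)/\eps$. So there are at most $C(1+\Delta)^k$ copies to choose from.
\end{proof}

\subsection{Matching Lower Bounds}

Let $m=\lfloor n/k\rfloor$, and obtain $\bP$ from $\bP_\tau^{(m)}$ by multiplying each variable by an independent uniform sign. By symmetrization, applied to one array at a time, this changes each $L_q$ norm by a factor of at most $2^{|E|}$. For every separator $S$,
\begin{equation}\label{eq:max}
\E\norm{\bP}^q\ge\E\max_\phi\norm{\bP^\phi}^q .
\end{equation}
To see this, choose an incident edge for each $v\in S\setminus(U\cup V)$. Multiply the entries of its array by independent signs $s_{v,i}$, where $i$ is the label of $v$. This preserves the law of $\bP$. Up to zero rows and columns, each $\bP^\phi$ is a submatrix of a Fourier coefficient in these signs. Jensen's inequality gives~\eqref{eq:max}.

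\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Lemma~\ref{lem:reduce}, it suffices to treat one decoupled shape. Let $S$ attain the maximum in $\Xi(\tau)$. Its hanging pieces are the $e(S)$ edges inside $S$, and one piece for each of the $h(S)$ components $C$ of $\tau-S$ that avoid $U\cup V$.

\emph{Part (i).} The upper bound is Lemma~\ref{lem:upper} with $t=\lceil q/2\rceil$. For the lower bound, take $t=\lfloor q/2\rfloor$, fix $\phi$, and estimate the independent factors in~\eqref{eq:rankone}.

An edge inside $S$ has $L_{2t}$ norm at least $p^{1/2t}(2p)^{-1/2}\gtrsim p^{-1/2}$. For a hanging component, all terms in the expansion of $\E Y_C^{2t}$ are nonnegative. Keep those in which the $2t$ copies of $C$ form $t$ identical pairs, with different pairs using disjoint labels. This gives
\[
\E Y_C^{2t}\ge(2t-1)!!\,(m-t)^{t|C|},\qquad\text{so}\qquad\norm{Y_C}_{L_{2t}}\gtrsim n^{|C|/2}\sqrt{\log n}.
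\]
For $|\boldsymbol\ell_\phi|$ and $|\mathbf r_\phi|$ use the $L_2$ norm, which gives $\sqrt m$ for each remaining vertex outside $S$. The product is $\gtrsim\Xi(\tau)$, and~\eqref{eq:max} finishes this part.

\emph{Part (ii), upper bound.} Call the $h(\emptyset)$ components of $\tau$ that avoid $U\cup V$ \emph{floating}. By abundance, a maximizing separator avoids them, since removing their vertices from it gains a factor $n^{\eps/2}$ and loses only logarithms. Each floating component $C$ thus contributes $n^{|C|/2}\sqrt{\log n}$ to $\Xi(\tau)$. In $\bP_\tau^{(n)}$ it is an independent scalar factor with $L_2$ norm $n^{|C|/2}$.Apply Lemma~\ref{lem:upper}, with $t=\lfloor\log n\rfloor$, to the rest of the shape. This gives $\|\bP_\tau^{(n)}\|_{L_2}\lesssim\Xi(\tau)(\log n)^{-h(\emptyset)/2}$.

\emph{Part (ii), lower bound.} Every nonempty $B\subseteq W\setminus S$ satisfies
\begin{equation}\label{eq:safe}
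\nu(S\cup B)/\nu(S)\ge\log^{7k}n .
\end{equation}
Otherwise this ratio would be at most $n^{-\eps}$, and $S\cup B$ would be a better separator.

Let $J=\lfloor\eta\log n\rfloor$ with $\eta=\eps/(2k^2)$. For each hanging component $C$ that is not floating, choose an edge $v_Cu_C$ with $v_C\in S$ and $u_C\in C$. Split the labels of $u_C$ into $J$ nearly equal groups, and write $Y_C=\sum_{i\le J}Y_{C,i}$ accordingly. Then $\E Y_{C,i}^2\asymp n^{|C|}/J$.

Let $Z$ be any of $|\boldsymbol\ell_\phi|$, $|\mathbf r_\phi|$, $|Y_{C,i}(\phi)|$, or $|Y_C|$ for a floating $C$. Expand $\E Z^4$ over its boundedly many patterns of four copies. Charge them as in~\eqref{eq:weight}, with the labels of $S$ permanent. In one copy, let $B$ be the set of vertices outside $S$ whose labels make neither a first nor a last appearance. If $B=\emptyset$, this copy has weight $(\E Z^2)^{1/2}$. Otherwise its weight is
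\[
\lesssim(\E Z^2)^{1/2}\big(J\nu(S)/\nu(S\cup B)\big)^{1/2},
\]
which is smaller by~\eqref{eq:safe}. So $\E Z^4\lesssim(\E Z^2)^2$, and H\"older's inequality gives
\begin{equation}\label{eq:L1}
\E Z\gtrsim(\E Z^2)^{1/2}.
\end{equation}
If $S=\emptyset$, the lower bound follows at once from~\eqref{eq:rankone} and~\eqref{eq:L1}.

Otherwise, split the label set of each vertex of $S$ into $N=\lfloor n^{\eps/(2k)}\rfloor$ nearly equal parts. Within the $i$-th parts, abundance shows that every nonempty subgraph of $\tau[S]$ has expected count $\gtrsim n^{\eps/2}$. By the second moment method, these parts contain a copy of $\tau[S]$ with probability $1-o(1)$. So, with probability $1-o(1)$, there is a family $\mathcal I$ of at least $N/2$ disjoint labelings of $S$ whose edges are all present. Condition on the arrays of the edges inside $S$, and fix such a family.

Let $\phi\in\mathcal I$. Negating the variables between $\phi(v_C)$ and the $i$-th group of labels of $u_C$ negates $Y_{C,i}(\phi)$. It changes no other factor for any member of $\mathcal I$. So the signs of the $Y_{C,i}(\phi)$ are independent and uniform, and they are independent of the absolute values of all the factors. Here zeros receive random signs.

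Since $2^{kJ}\le N/2$, with probability at least $1/2$ some $\phi\in\mathcal I$ has all its signs positive. Choose the first such $\phi$. This choice is independent of the absolute values, and $|Y_C(\phi)|=\sum_i|Y_{C,i}(\phi)|$ for it. By~\eqref{eq:L1},
\[
\sum_i\E|Y_{C,i}|\gtrsim\sqrt J\,n^{|C|/2}.
\]
Each edge inside $S$ contributes at least $(2p)^{-1/2}$. Using~\eqref{eq:L1} for the remaining factors, and then~\eqref{eq:max}, we obtain
\[
\E\norm{\bP}\gtrsim w(S)\,J^{(h(S)-h(\emptyset))/2}\gtrsim\Xi(\tau)(\log n)^{-h(\emptyset)/2}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Graph Matrices with a Variance Profile}

Theorem~\ref{thm:main} also applies when one symmetric Gaussian matrix is used on every edge.

\begin{corollary}
Let $\bM_\tau$ be the graph matrix of independent Gaussians $x_{\{i,j\}}\sim N(0,b_{ij}^2)$. Let $\sigma(S,\phi)^2$ be the sum of $\prod_eb_{\psi(e)}^2$ over the injective $\psi$ that extend $\phi$. For every integer $t\ge1$, with constants depending only on $\tau$,
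\[
\big(\E\norm{\bM_\tau}_{2t}^{2t}\big)^{1/2t}\asymp\Big(\sum_{S,\phi}t^{a(S)t}\sigma(S,\phi)^{2t}\Big)^{1/2t}.
\]
\end{corollary}

\begin{proof}
Let $\sigma_\chi$ be the corresponding parameter of $\bM_{\tau,\chi}$. Then $\sigma_\chi\le\sigma$ and $\E_\chi\sigma_\chi^2=|W|^{-|W|}\sigma^2$. The upper bound follows from~\eqref{eq:color} and Theorem~\ref{thm:main}.

Mixed moments of independent centered Gaussians are nonnegative. Hence $\E\norm{\bM_\tau}_{2t}^{2t}\ge\E\norm{\bM_{\tau,\chi}}_{2t}^{2t}$ for each $\chi$. Apply Theorem~\ref{thm:main}, average over $\chi$, and use $\E_\chi\sigma_\chi^{2t}\ge(\E_\chi\sigma_\chi^2)^t$.
\end{proof}

\subsection{The Typical Norm of an Arbitrary Shape}

High moments see dense subgraphs that a typical graph does not contain. Theorem~\ref{thm:sparse} handles linear combinations, so we can remove these subgraphs exactly.

For $F\subseteq E$, let $\tau_F$ be the shape with edge set $F$, and call $F$ abundant if $\tau_F$ is. Define
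\[
\kappa(F)=\sum_{\substack{F\subseteq F'\subseteq E\\ F'\text{ abundant}}}(-1)^{|E\setminus F'|},\qquad
\widetilde\bM_\tau=\sum_{F\subseteq E}\kappa(F)\Big(\frac p{1-p}\Big)^{|E\setminus F|/2}\bM_{\tau_F}.
\]
Only abundant $F$ occur here. Sum out the isolated vertices outside $U\cup V$ and collect isomorphic shapes, to write $\widetilde\bM_\tau=\sum_\gamma\lambda_\gamma\bM_\gamma$. Put
\[
\Theta(\tau)=\max_\gamma|\lambda_\gamma|\,\Xi(\gamma)(\log n)^{-h_\gamma(\emptyset)/2}.
\]

\begin{theorem}[Typical norm]\label{thm:typical}
Let $p\in[n^{-2},1/2]$, and suppose that none of the numbers $n^ip^j$ in~\eqref{eq:regular} lies in $(n^{-\eps},n^\eps)$. There are $c,C>0$, depending only on $k$ and $\eps$, such that for large $n$, every shape with at most $k$ vertices, and every $s>0$,
\[
\mathbb P\big(\norm{\bM_\tau}\ge c\,\Theta(\tau)\big)\ge c,\qquad
\mathbb P\big(\norm{\bM_\tau}>s\,\Theta(\tau)\big)\le Cs^{-2}+Cn^{-\eps}.
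\]
\end{theorem}

\begin{proof}
Expand each product $\prod_e(\xi_{\psi(e)}-p)$ into monomials indexed by $F'\subseteq E$. A non-abundant $F'$ contains a subgraph whose expected number of copies is at most $n^{-\eps}$. So all such monomials vanish with probability $1-O(n^{-\eps})$. Delete them, and substitute $\xi=p+\sqrt{p(1-p)}\,x$ in the others. The result is $\widetilde\bM_\tau$.

By Theorem~\ref{thm:sparse}(ii), the $L_1$ and $L_2$ norms of $\widetilde\bM_\tau$ both have order $\Theta(\tau)$. Apply the Paley--Zygmund and Markov inequalities.
\end{proof}

For example, let $\tau$ be $K_4$ with $U=V=W$, and let $p=n^{-\alpha}$ for a generic $\alpha\in(2/3,4/5)$. Every proper edge subset is abundant and has $\kappa=-1$. Thus $\Theta(\tau)\asymp p^{-2}$, whereas $\Xi(\tau)=p^{-3}$.

\subsection{Gaussian Tensor Networks}

A network of independent standard Gaussian tensors is a shape whose vertices are the indices and whose edges are the tensors. If index $v$ has dimension $n_v$, Theorem~\ref{thm:main} gives, for all dimensions and all $t\ge1$,
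\[
\big(\E\norm{\bP}_{2t}^{2t}\big)^{1/2t}\asymp\max_{S\text{ separator}}\ t^{a(S)/2}\prod_{v\notin S}n_v^{1/2}\prod_{v\in S}n_v^{1/2t}.
\]
Consider the decoupled form $\bP[i,j]=\sum_{a,b}T_{iab}T'_{jab}$ of the melon network studied in~\cite{TW}, with all dimensions equal to $n$. For $t\ge\log n$ the formula has order $n^{3/2}+n\sqrt t+t$. The three terms come from the separators $\{i\}$, $\{i,j\}$ and $\{i,j,a,b\}$.

\end{document}
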